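\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\V}{\mathcal{V}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\Syn}{\mathbf{Syn}}
\newcommand{\Acc}{\mathrm{Acc}}
\newcommand{\pad}{\square}

\title{A Parity Proof of the Lifting Theorem\\ for Automatic Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Morvan's lifting theorem describes, in terms of synchronous algebras, the relations that agree on correctly padded words with some language of a given pseudovariety. We give a simpler, self-contained proof. Every relation extends to all words by an explicit formula, a sum modulo~2 of three of its values, and this extension lies in a pseudovariety as soon as any extension does. The formula replaces the case analysis of the original proof by the cancellation of two equal terms. It also yields decidability without synchronous algebras, and it generalizes to every arity.
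\end{abstract}

\section{Introduction}

\subsection{Background}

A finite automaton can read two words at once if they are written one above the other and the shorter is padded with a blank symbol $\pad$. The relations accepted in this way are called \emph{automatic}, or \emph{synchronous}. They are the building blocks of automatic structures \cite{Hodgson,KN}.

Over an alphabet $\Sigma$, such an automaton reads three kinds of letters:
\[
A=\Sigma\times\Sigma,\qquad B=\Sigma\times\{\pad\},\qquad C=\{\pad\}\times\Sigma .
\]
Put $\Gamma=A\cup B\cup C$. Padding identifies $\Sigma^*\times\Sigma^*$ with the set
\[
W=A^*B^*\cup A^*C^*
\]
of \emph{well-formed} words. We therefore regard a relation as a subset of $W$.

\subsection{Motivation}

What the automaton does outside $W$ is irrelevant to the relation. Call $L\subseteq\Gamma^*$ an \emph{extension} of a relation $R$ if $L\cap W=R$. For a class $\V$ of regular languages, Morvan \cite{Morvan} calls $R$ a \emph{$\V$-relation} if it has an extension in $\V$. When $\V$ is the class of group languages, one obtains the \emph{group relations}.

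The obvious extension, $R$ itself, can be a bad choice. The full relation $W$ is not a group language, although its extension $\Gamma^*$ is.

\begin{question}\label{q}
Does every relation have a best extension, one that belongs to every pseudovariety containing any of its extensions?
\end{question}

\subsection{Contributions}

It does. Given $w\in\Gamma^*$, let $a$, $b$ and $c$ be the words formed by its letters in $A$, in $B$ and in $C$, respectively. The words $ab$, $ac$ and $a$ are well-formed even when $w$ is not. We define the \emph{parity extension} $\widehat R$ of $R$ by
\begin{equation}\label{eq:parity}
[w\in\widehat R]\;\equiv\;[ab\in R]+[ac\in R]+[a\in R]\pmod 2,
\end{equation}
where $[P]$ is $1$ if $P$ holds and $0$ otherwise. Morvan's theorem \cite[\S4.1]{Morvan} is the equivalence of the first three conditions below. Adding the fourth shortens the proof and answers Question~\ref{q}.

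\begin{restatable}[Lifting theorem]{theorem}{lifting}\label{thm:lifting}
Let $\VV$ be a pseudovariety of monoids and $\V$ the corresponding $*$-pseudovariety of regular languages. For any relation $R$, these conditions are equivalent:
\begin{enumerate}
\item[(1)] $R$ is a $\V$-relation;
\item[(2)] some finite synchronous algebra with its three underlying monoids in $\VV$ recognizes $R$;
\item[(3)] the syntactic synchronous algebra of $R$ has its three underlying monoids in $\VV$;
\item[(4)] $\widehat R$ belongs to $\V$.
\end{enumerate}
\end{restatable}

The substantial step in the original proof \cite[App.~E.1]{Morvan} is (3)$\Rightarrow$(1). It maps $\Gamma^*$ to the product of the three underlying monoids and takes a union of three pieces as accepting set. It must then show, for each type of word, that none of the pieces accepts a wrong word. This is done by cases, moving between types along the dependency relation of the algebra.

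We keep that morphism and read the accepting set off \eqref{eq:parity}. The resulting language is $\widehat R$ by definition, and it extends $R$ because two terms cancel. No case analysis on the algebra remains, and the dependency relation is not consulted. We also arrange the implications so that only one algebra has to be built, the syntactic one. Algebras induced by monoids, subalgebras and division of synchronous algebras are no longer needed.

\paragraph{Organization.}
Section~\ref{sec:prelim} checks that $\widehat R$ extends $R$. Section~\ref{sec:algebras} recalls the objects named in (2) and (3) and proves that the syntactic algebra exists, so that no result of \cite{Morvan} is assumed. Section~\ref{sec:lifting} proves the theorem and derives decidability. Section~\ref{sec:discussion} discusses higher arities.

\subsection{Related Work}

Synchronous algebras, their syntactic congruence and the lifting theorem are due to Morvan \cite{Morvan}. That article is reproduced, with minor changes, in \cite[Ch.~IX]{Thesis}, and we know of no other proof. Section~\ref{sec:algebras} is a condensed account of his construction, for which we claim no novelty.

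Formula \eqref{eq:parity} is inclusion--exclusion modulo~2. The same device extends a function given on coordinate subspaces to the whole space, as in the Boolean sum $P+Q-PQ$ of projectors in Gordon's blending interpolation \cite{Gordon}. To our knowledge it has not been applied to $\V$-relations before. The reduction to three underlying monoids is also reminiscent of Tilson's reduction of a category to its strongly connected components \cite{Tilson}, which we do not use.

Asking for an extension in $\V$ is the same as asking for a language of $\V$ that separates $R$ from $W\setminus R$. Separation in general is much harder than membership; see \cite[\S2.2]{Morvan}. Regular languages under an arbitrary regular promise have recently been studied by Amarilli, Labbe and Paperman \cite{ALP}, who classify their query complexity.

\section{Preliminaries}\label{sec:prelim}

\subsection{Monoids \& Languages}

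A \emph{pseudovariety of monoids} $\VV$ is a class of finite monoids closed under submonoids, quotients and finite products. A morphism $g\colon\Gamma^*\to N$ \emph{recognizes} $L$ if $L=g^{-1}(P)$ for some $P\subseteq N$. The \emph{$*$-pseudovariety of regular languages} $\V$ corresponding to $\VV$ consists of the languages recognized by morphisms into members of $\VV$; see \cite[Ch.~XIII]{Pin}.

\subsection{Extensions of Relations}

Throughout, $\Sigma$ is finite and non-empty, and $R\subseteq W$ is arbitrary; we do not assume it to be automatic. For a set $X$ of letters, $\pi_X\colon\Gamma^*\to X^*$ is the morphism erasing the letters outside $X$. Thus in \eqref{eq:parity} we have $a=\pi_A(w)$, $b=\pi_B(w)$ and $c=\pi_C(w)$.

\begin{fact}\label{fact:cancel}
$\widehat R\cap W=R$.
\end{fact}

\begin{proof}
If $w\in A^*B^*$, then $ab=w$ and $ac=a$. The last two terms of \eqref{eq:parity} cancel, leaving $[w\in R]$. The argument for $w\in A^*C^*$ is symmetric.
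\end{proof}

\section{Synchronous Algebras}\label{sec:algebras}

\subsection{Types, Algebras \& Recognizability}

There are five \emph{types}, which we name $A$, $B$, $C$, $AB$ and $AC$.\footnote{In \cite{Morvan} they are written $\textsc{l}/\textsc{l}$, $\textsc{l}/\textsc{b}$, $\textsc{b}/\textsc{l}$, $\textsc{l}/\textsc{l}\to\textsc{l}/\textsc{b}$ and $\textsc{l}/\textsc{l}\to\textsc{b}/\textsc{l}$.} The only defined products of types are, for $Y\in\{B,C\}$,
\[
A\cdot A=A,\qquad Y\cdot Y=Y,\qquad A\cdot Y=A\cdot AY=AY\cdot Y=AY .
\]
In other words, one concatenates the names, requires the result to have the form $A^iB^j$ or $A^iC^j$, and deletes repetitions. Hence bracketing affects neither the existence nor the value of a product.

\begin{definition}[\cite{Morvan}]
A \emph{synchronous algebra} is a disjoint union $\mathbf M$ of sets $\mathbf M_\tau$, one for each type, with an associative product $\mathbf M_\sigma\times\mathbf M_\tau\to\mathbf M_{\sigma\cdot\tau}$ defined exactly when $\sigma\cdot\tau$ is. It carries a reflexive symmetric \emph{dependency relation} $\asymp$ and \emph{units} $1_\tau\in\mathbf M_\tau$, subject to the following axioms.
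\begin{enumerate}
\item[(D)] Dependent elements of the same type are equal.
\item[(M)] If $x\asymp y$, then $zx\asymp zy$ and $xz\asymp yz$, each whenever both of its sides are defined.
\item[(U)] $1_\tau x\asymp x$ and $x1_\tau\asymp x$ whenever defined, and $1_{AY}=1_A1_Y$ for $Y\in\{B,C\}$.
\end{enumerate}
A \emph{morphism} is a map preserving types, products, units and dependency. A subset is \emph{closed} if it contains every element dependent on one of its members.
\end{definition}

By (D) and (U), the sets $\mathbf M_A$, $\mathbf M_B$ and $\mathbf M_C$ are monoids. They are the \emph{underlying monoids} of $\mathbf M$.

A \emph{typed word} $w_\tau$ is a word $w$ tagged with a type $\tau$, where $w$ lies in $A^*$, $B^*$, $C^*$, $A^*B^*$ or $A^*C^*$ according as $\tau$ is $A$, $B$, $C$, $AB$ or $AC$. Typed words form a synchronous algebra $\mathbf S$. Its product is $u_\sigma v_\tau=(uv)_{\sigma\cdot\tau}$ and its units are the five copies of the empty word. Its dependency relation is the reflexive symmetric closure of
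\[
u_A\asymp u_{AY}\quad\text{and}\quad v_Y\asymp v_{AY}\qquad(u\in A^*,\ v\in Y^*,\ Y\in\{B,C\}).
\]

For a typed word $u$, we write $u\in R$ if its underlying word is in $R$. A morphism $\varphi\colon\mathbf S\to\mathbf M$, and also $\mathbf M$ itself, is said to \emph{recognize} $R$ if there is a closed set $\Acc\subseteq\mathbf M$ such that
\[
u\in R\iff\varphi(u)\in\Acc\qquad\text{for all }u\in\mathbf S .
\]

\subsection{Syntactic Morphisms \& Algebras}

A \emph{syntactic morphism} of $R$ is a surjective morphism $\eta\colon\mathbf S\to\Syn(R)$ that recognizes $R$ and has the following property: for every surjective morphism $\varphi$ recognizing $R$, there is a morphism $\psi$ with $\eta=\psi\circ\varphi$. Two syntactic morphisms factor through each other, and by surjectivity the factors are mutually inverse. So the \emph{syntactic synchronous algebra} $\Syn(R)$ is unique up to isomorphism.

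A \emph{context} is a pair $(x,y)$ of typed words, either or both of which may be absent. It \emph{fits} $u\in\mathbf S$ if $xuy$ is defined. Write $u\approx v$ if
\[
xuy\in R\iff xvy\in R\qquad\text{for every context $(x,y)$ that fits both $u$ and $v$.}
\]

\begin{lemma}\label{lem:syn}
Every relation $R$ has a syntactic morphism $\eta$. For typed words $u,v$ of the same type, $\eta(u)=\eta(v)$ if and only if $u\approx v$.
\end{lemma}

\begin{proof}
Whether a context fits a word depends only on the type of the word. So $\approx$ is an equivalence relation within each type, and for any two types, whether $u\approx v$ depends only on the classes of $u$ and $v$. Let $\Syn(R)$ be the set of classes and $\eta$ the quotient map. Declare $\eta(u)\asymp\eta(v)$ when $u\approx v$. Then (D) holds.

If $u\approx v$ and $zu,zv$ are defined, then $zu\approx zv$, since $z$ can be absorbed into the context. The same holds on the right. Thus the product passes to classes and satisfies (M). Two typed copies of one word are related by $\approx$, so $\eta$ preserves dependency, and (U) is inherited from $\mathbf S$. The empty context shows that $u\approx v$ implies $u\in R\iff v\in R$. Hence $\{\eta(u)\mid u\in R\}$ is closed and witnesses that $\eta$ recognizes $R$.

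Finally, let $\varphi$ be a surjective morphism recognizing $R$, and suppose $\varphi(u)\asymp\varphi(v)$. By (M), $\varphi(xuy)\asymp\varphi(xvy)$ for every context fitting both words. As the accepting set is closed, $u\approx v$. Therefore $\psi(\varphi(u))=\eta(u)$ defines a map $\psi$ that preserves dependency. It preserves types, products and units because $\varphi$ and $\eta$ do.
\end{proof}

\section{The Lifting Theorem}\label{sec:lifting}

\subsection{The Proof}

\begin{example}[Group relations]\label{ex}
Fix $p\geq2$. Following \cite[App.~F]{Morvan}, let $R_k$ contain the pairs $(u,v)$ with $|u|>|v|$ and $|u|-|v|\equiv k\pmod p$. Only the first term of \eqref{eq:parity} can be non-zero. So $\widehat{R_k}$ consists of the words whose number of letters in $B$ is positive and congruent to $k$.

For $k=1$ positivity is automatic, and we get a group language. For $k=0$ we do not, since a morphism into a group of order $n$ identifies the empty word with the $pn$-th power of any letter. By the theorem, $R_1$ is a group relation and $R_0$ is not.
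\end{example}

\lifting*

\begin{proof}
\emph{(1)$\Rightarrow$(3).}
Let $g\colon\Gamma^*\to N\in\VV$ recognize an extension of $R$. Fix $X\in\{A,B,C\}$ and take $u,v\in X^*$ with $g(u)=g(v)$. In any context fitting type $X$, the words $xuy$ and $xvy$ are well-formed and have the same image under $g$. So both or neither belong to $R$, and $\eta(u_X)=\eta(v_X)$ by Lemma~\ref{lem:syn}. Hence $\Syn(R)_X$ is a quotient of the submonoid $g(X^*)$ of $N$, and it belongs to $\VV$.

\smallskip
\emph{(3)$\Rightarrow$(2).}
The algebra $\Syn(R)$ recognizes $R$. It is finite because its underlying monoids are finite and, $\eta$ being surjective, $\Syn(R)_{AY}=\Syn(R)_A\cdot\Syn(R)_Y$ for $Y\in\{B,C\}$.

\smallskip
\emph{(2)$\Rightarrow$(4).}
Let $\varphi\colon\mathbf S\to\mathbf M$ recognize $R$ with accepting set $\Acc$, where $\mathbf M_A,\mathbf M_B,\mathbf M_C\in\VV$. With $a,b,c$ as in \eqref{eq:parity}, the map
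\[
w\longmapsto(\alpha,\beta,\gamma)=\bigl(\varphi(a_A),\,\varphi(b_B),\,\varphi(c_C)\bigr)
\]
is a monoid morphism from $\Gamma^*$ to $\mathbf M_A\times\mathbf M_B\times\mathbf M_C\in\VV$. It recognizes $\widehat R$, since \eqref{eq:parity} now reads
\[
[w\in\widehat R]\equiv[\alpha\beta\in\Acc]+[\alpha\gamma\in\Acc]+[\alpha\in\Acc]\pmod2 .
\]

\smallskip
\emph{(4)$\Rightarrow$(1).}
By Fact~\ref{fact:cancel}, $\widehat R$ is an extension of $R$.
\end{proof}

\subsection{Consequences}

\begin{corollary}[{\cite[\S4.1]{Morvan}}]\label{cor:dec}
One can decide whether a given automatic relation is a $\V$-relation if and only if one can decide whether a given regular language belongs to $\V$.
\end{corollary}

\begin{proof}
From an automaton for $R$, compute a morphism $g$ into a finite monoid $N$ and a set $P\subseteq N$ with $R=g^{-1}(P)\cap W$. The morphism $(g\pi_A,g\pi_B,g\pi_C)\colon\Gamma^*\to N^3$ recognizes $\widehat R$. Its accepting set consists of the triples $(\alpha,\beta,\gamma)$ for which $[\alpha\beta\in P]+[\alpha\gamma\in P]+[\alpha\in P]$ is odd. So we can compute $\widehat R$ and test condition~(4).

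Conversely, a language $L\subseteq\Sigma^*$ is in $\V$ exactly when $L\times\Sigma^*$ is a $\V$-relation. Indeed, the preimage of $L$ under the morphism $\Gamma^*\to\Sigma^*$ that reads the first tape and erases blanks is an extension of $L\times\Sigma^*$. In turn, $L$ is the preimage of any such extension under the morphism sending each letter $s$ to $(s,s)$.
\end{proof}

If $R$ is a $\V$-relation, we may take $N\in\VV$ in the first paragraph of this proof. That paragraph and Fact~\ref{fact:cancel} therefore prove (1)$\Leftrightarrow$(4) on their own. Decidability does not require Section~\ref{sec:algebras} at all.

\begin{remark}[The dependency relation]
The proof of (2)$\Rightarrow$(4) uses neither $\asymp$ nor the closedness of $\Acc$. It needs only that $\mathbf M_A,\mathbf M_B,\mathbf M_C$ are monoids and that $\varphi$ preserves types, products and their identities. So the theorem remains true if (2) allows such five-typed algebras with no dependency relation.

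This is consistent with the counterexample of \cite[App.~F]{Morvan}, whose algebras give the empty word a separate type of its own. What matters is that the empty word has a copy in each of the types $A$, $B$ and $C$.
\end{remark}

\begin{remark}[Pseudovariety formulation]
Morvan restates his theorem in \cite[\S4.2]{Morvan} as follows. The $\V$-relations are those whose syntactic algebra is finite, is generated by its underlying monoids, and has these monoids in $\VV$. This is (1)$\Leftrightarrow$(3) together with the observation proving (3)$\Rightarrow$(2). His general Eilenberg correspondence for synchronous algebras is a separate result, which we neither use nor reprove.
\end{remark}

\section{Discussion}\label{sec:discussion}

A lifting theorem for higher arities is announced without proof in \cite[\S5]{Morvan}. The parity argument gives one, in the following setting.

Let a finite alphabet $\Gamma$ be partitioned into blocks $X_1,\dots,X_n$. Let $\mathcal K$ be a non-empty family of subsets of $\{1,\dots,n\}$ that is closed under taking subsets. For $F=\{i_1<\dots<i_m\}$, put
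\[
w|_F=\pi_{X_{i_1}}(w)\cdots\pi_{X_{i_m}}(w),
\qquad\text{and let}\qquad
\Omega=\{\,w|_F\mid w\in\Gamma^*,\ F\in\mathcal K\,\}.
\]
The well-formed encodings of $k$-tuples of words form such a set $\Omega$. Group the letters by their set of non-blank tapes, list these sets by non-increasing size, and let $\mathcal K$ consist of the chains for inclusion.

For $R\subseteq\Omega$, define $\widehat R$ by
\begin{equation}\label{eq:general}
[w\in\widehat R]\equiv\sum_{F\in\mathcal K}\ \sum_{G\subseteq F}\bigl[\,w|_G\in R\,\bigr]\pmod2 .
\end{equation}
For binary relations this reduces to \eqref{eq:parity}. For $u,v\in X_i^*$, write $u\sim_i v$ if $xuy\in R\iff xvy\in R$ whenever $xX_i^*y\subseteq\Omega$. This is a congruence, since a word of $X_i^*$ can be absorbed into $x$ or $y$. Let $M_i=X_i^*/{\sim_i}$.

\begin{proposition}\label{prop:general}
For $R\subseteq\Omega$, these conditions are equivalent:
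\textup{(a)}~$R=L\cap\Omega$ for some $L\in\V$;
\textup{(b)}~$M_1,\dots,M_n\in\VV$;
\textup{(c)}~$\widehat R\in\V$.
If $\V$ has decidable membership, they are decidable for regular $R$.
\end{proposition}

The proof is in Appendix~\ref{app}. Our argument relies on erasing morphisms, so it does not apply as it stands to $+$-pseudovarieties. It would be interesting to know which other regular languages $\Omega$ admit best extensions in the sense of Question~\ref{q}.

\appendix
\section{Details on Higher Arities}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
\emph{(a)$\Rightarrow$(b).}
Let $g\colon\Gamma^*\to N\in\VV$ recognize $L$. For $u,v\in X_i^*$, the equality $g(u)=g(v)$ implies $u\sim_i v$. So $M_i$ is a quotient of $g(X_i^*)$.

\smallskip
\emph{(b)$\Rightarrow$(c).}
Map $w$ to the tuple of classes of the words $\pi_{X_i}(w)$. This is a morphism into $M_1\times\dots\times M_n\in\VV$. For $G\in\mathcal K$, the factors of $w|_G$ can be replaced one at a time by equivalent words without changing membership in $R$. So the image of $w$ determines every term of \eqref{eq:general}.

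\smallskip
\emph{(c)$\Rightarrow$(a).}
We show that $\widehat R\cap\Omega=R$. Let $w\in\Omega$, and choose $T\in\mathcal K$ with $w=w|_T$. If $F$ contains some $i\notin T$, then $\pi_{X_i}(w)$ is empty. The terms for $G$ and $G\cup\{i\}$, with $G\subseteq F\setminus\{i\}$, then cancel, and $F$ contributes nothing to \eqref{eq:general}.

The remaining sets $F$ are the subsets of $T$, all of which lie in $\mathcal K$. Each $G\subseteq T$ is contained in $2^{|T\setminus G|}$ of them, and this number is odd only for $G=T$. The sum is therefore $[\,w|_T\in R\,]=[w\in R]$.

\smallskip
Finally, if $g\colon\Gamma^*\to N$ recognizes $R$ with $N$ finite, then $(g\pi_{X_1},\dots,g\pi_{X_n})$ recognizes $\widehat R$, with an accepting set computable from \eqref{eq:general}. So (c) can be tested.
\end{proof}

\end{document}
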